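# The structure of locally conformally product manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flamencourt described the LCP manifolds whose characteristic group is simply connected. He conjectured that this group is always simply connected, and that the associated base orbifold is always finitely covered by a manifold. We give a normal form for all LCP manifolds, with a converse and a formula for the characteristic group. It implies that every LCP manifold is finitely covered by a flat torus bundle, and it determines the possible fundamental groups and characteristic groups. The first conjecture holds exactly in dimensions at most 5, and the second exactly in dimensions at most 7.

## 1. Introduction

### Known results

A *locally conformally product (LCP) structure* on a closed connected manifold $M$ is a non-flat metric $h$ with reducible holonomy on the universal cover $\tilde M$, for which $\Gamma=\pi_1(M)$ acts by similarities, not all isometries. We rely on the following theorem.

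**Theorem** (Kourganoff [K, Theorem 1.5, Lemmas 4.1 and 4.18]; see also [dBM, §2.2]). *There is a $\Gamma$-invariant Riemannian splitting $\tilde M=F\times N$, with $F\neq0$ Euclidean and $N$ irreducible and non-flat. Let $P$ be the projection of $\Gamma$ to $\operatorname{Sim}(N)$, and let $H$ be the identity component of its closure. Then $H$ is an abelian group of isometries. The group $\Gamma_0=\Gamma\cap(\operatorname{Sim}(F)\times H)$ is a cocompact lattice of $G=F\times H$, where $F$ acts by translations.*

The group $G\cong\mathbb R^p\times T^k$ is the *characteristic group*. The structure is *simple* if $k=0$.

The main theorem of Flamencourt [F, §4] treats simple structures. In that case $\tilde M\cong G\times C$, and $\Gamma$ acts by automorphisms of this principal bundle, with possibly non-constant translation parts. The group $\Gamma/\Gamma_0$ acts properly and cocompactly on $C$, and it acts effectively after passing to a finite cover of $M$. We call the quotient orbifold the *base*. Flamencourt also proves a converse, and ends with two conjectures, phrased as questions.

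* **Conjecture 1.** Every LCP structure is simple.
* **Conjecture 2.** After passing to a finite cover of $M$, the base is a manifold.

The best later results I know are the following.

* Del Barco and Moroianu [dBM] proved Conjecture 1 for left-invariant structures on quotients of simply connected Lie groups. They list the general case as open.
* Flamencourt and Zeghib [FZ1] showed that the leaf closures of the foliation induced by $F$ form a torus fibration, after passing to a finite cover and replacing $N$ by its frame bundle.
* The same authors [FZ2] determined the possible monodromy groups $\operatorname{Ad}(\Gamma)$ and showed that their Zariski closures are reductive. They also described $H$ when $N$, suitably conformally rescaled, is a symmetric space of non-compact type.
* Lange [L] constructed closed good orbifolds with no finite manifold cover. He did not realize them as bases of LCP manifolds.

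### New results

A *cocycle* for a representation $A$ is a map $b$ with $b(gg')=b(g)+A_gb(g')$. In a vector space with a lattice, the *rational hull* of a subspace is the smallest rational subspace containing it.

**Definition.** A *datum* consists of the following.

* **(D1)** A Lie group $L$ acting smoothly, properly and cocompactly on a simply connected manifold $X$, and a discrete subgroup $\Omega\subset L$. The identity component $R$ of $L$ is abelian and acts effectively, $L=R\Omega$, and $R/(R\cap\Omega)$ is compact.
* **(D2)** A representation $A:L\to GL_d(\mathbb Z)$ trivial on $R$, an invariant splitting $V:=\mathbb R^d=E\oplus W$, and a scalar product $g_E$ on $E$. Each $A_\ell|_E$ is a similarity, of ratio $\rho(\ell)$, and $\rho\not\equiv1$.
* **(D3)** A finite-index subgroup $\Gamma\subset\mathbb Z^d\rtimes\Omega$ that acts freely on $V\times X$ under the *standard action* $(z,\ell)(a,x)=(A_\ell a+z,\ell x)$.
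* **(D4)** An $L$-equivariant linear map $\phi:E\to\mathfrak r=\operatorname{Lie}(R)$, and a cocycle $\beta:L\to E$ vanishing on $R$.
* **(D5)** A metric $g_N$ on $W\times X$, invariant under translations of $W$, with $\ell^*g_N=\rho(\ell)^2g_N$ for the diagonal action of $L$.

Write $z=z_E+z_W$ for $z\in V$. The *twisted action* of $V\rtimes L$ on $E\times W\times X$ is
$$
(z,\ell)*(v,w,x)=\big(A_\ell v+z_E+\beta(\ell),\ \ A_\ell w+z_W,\ \ e^{\phi(z_E)}\ell x\big).\tag{1}
$$
The datum is *full* if $g_N$ has no non-zero parallel vector field.

**Theorem A.**

(a) *For every datum, the metric $g_E+g_N$ and the twisted action of $\Gamma$ define an LCP manifold. It is diffeomorphic to the quotient of $V\times X$ by the standard action of $\Gamma$.*

(b) *Any choice of (D1)–(D4) extends to a full datum, with $g_N$ independent of $\phi$ and $\beta$. For a full datum the flat factor is $E$, and the characteristic group is $\exp\mathfrak s\subset V\times R$. Here $\mathfrak s$ is the rational hull of $\{(v,-\phi(v)):v\in E\}$ for the lattice $\mathbb Z^d\oplus\exp^{-1}(R\cap\Omega)$.*

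(c) *Every LCP manifold arises, up to equivariant isometry of universal covers, from a full datum in which $G=V\times R$ and $E$ has rational hull $V$.*

If the structure is simple, then $R$ in (c) is a vector group and $X\cong R\times C$, which recovers the description in [F]. The theorem says more even then: non-constant translations are needed only along $R$.

**Corollary B.**

1. *A closed manifold admits an LCP structure if and only if it is diffeomorphic to a quotient $(V\times X)/\Gamma$ as in (D1)–(D3).*
2. *Every LCP manifold has a finite cover that is a flat $T^d$-bundle, $d\geq2$, with holonomy in $GL_d(\mathbb Z)$, over a closed manifold $Y$. This cover has fundamental group $\mathbb Z^d\rtimes\pi_1(Y)$.*
3. *The fundamental groups of LCP manifolds are exactly the finite-index subgroups of the groups $\mathbb Z^d\rtimes_A\Omega$, with $\Omega$ finitely presented and $A$ as in (D2).*
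4. *Every LCP structure is joined to a simple one by a smooth path of LCP structures with isometric universal covers and constant similarity ratios.*
5. *For every LCP manifold, $\Gamma$ acts freely on $N$.*

The fibres in item 2 need not be leaf closures. Item 5 answers another question left open in [F, §3.1].

**Theorem C.**

(a) *Every LCP manifold of dimension at most 5 is simple. In every dimension $n\ge6$ there is one with $G\cong\mathbb R^2\times T^2$. In dimension 6 there is a smooth family $(h_r)_{r\in\mathbb R}$ of LCP structures on one manifold such that $h_r$ is simple if and only if $r\in\mathbb Q(\sqrt5)$.*

(b) *Every simple LCP manifold of dimension at most 7 has a finite cover for which $\Gamma/\Gamma_0$ acts freely on $C$. In every dimension $n\geq8$ there is a simple LCP manifold for which no finite cover has a topological manifold as its base.*

**Theorem D.** *The group $\mathbb R^p\times T^k$ is the characteristic group of an LCP manifold if and only if there are algebraic units $\mu_1,\dots,\mu_s\in\mathbb C$, $s\geq1$, all of the same modulus $\neq1$, and integers $a_i\ge1$, $b_i\ge0$, with*
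$$p=\sum a_i\deg\mu_i,\qquad k=\sum b_i\deg\mu_i.$$
*In particular $k\ne1$. For $2\le p\le30$, the condition is equivalent to $\gcd(p,k)>1$. It holds whenever $p$ and $k$ are both sufficiently large.*

## 2. Three lemmas

We use Kronecker's theorem freely: a subspace has dense image in the subtorus defined by its rational hull.

**Lemma 1.** *For an LCP manifold, $G$ is the only closed connected subgroup $S\subset\operatorname{Sim}(\tilde M)$ such that*

* *$S$ contains $F$ and is normalized by $\Gamma$;*
* *$S\cap\Gamma$ is cocompact in $S$, and $F(S\cap\Gamma)$ is dense in $S$.*

*The group $G\Gamma$ is closed, acts properly, and has identity component $G$.*

*Proof.* Since $H$ is open in $\bar P$, the group $P\cap H$ is dense in $H$. So $F\Gamma_0$ is dense in $G$, and $G$ has the listed properties.

For any such $S$ we have $S\Gamma=\Gamma\mathcal K$ with $\mathcal K\subset S$ compact. Thus $S\Gamma$ is closed, acts properly, and equals $\overline{F\Gamma}$. The closed subgroup $S$ has countable index in it, so $S$ is open by Baire's theorem. Hence $S$ is the identity component of $\overline{F\Gamma}$. ∎

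Let $\mathfrak g=F\oplus\mathfrak h$ be the Lie algebra of $G$. Put $\Delta=\exp^{-1}(\Gamma_0)$ and $\mathfrak g_{\mathbb Q}=\mathbb Q\Delta$. The adjoint action of $\Gamma$ preserves $F$, $\mathfrak h$ and the lattice $\Delta$. The rational hull of $F$ is $\mathfrak g$. By Lemma 1, finite covers of $M$ have the same characteristic group.

The semisimplicity in the next lemma is known from [F, §5.2] and [FZ2]. We include a short proof.

**Lemma 2.** *For every subgroup $\Gamma'\subset\Gamma$, the $\Gamma'$-module $\mathfrak g_{\mathbb Q}$ is semisimple. Suppose $\gamma\in\Gamma$ is not an isometry and $U\neq0$ is a $\gamma$-invariant rational subspace. Then $\gamma|_U$ and $\gamma|_F$ have a common complex eigenvalue, and $\dim U\ge2$.*

*Proof.* Let $J$ be the radical of the finite-dimensional $\mathbb Q$-algebra spanned by $\operatorname{Ad}(\Gamma')$. The module $F$ is semisimple, since similarities preserve orthogonal complements. So the nilpotent ideal $J\otimes\mathbb R$ annihilates $F$. The common kernel of $J$ is rational and contains $F$, hence equals $\mathfrak g$. Thus $J=0$.

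Now project $\mathfrak g$ onto $U$ along a $\gamma$-invariant rational complement. This projection is equivariant and is non-zero on $F$, which gives a common eigenvalue. Its modulus is not 1, whereas $\gamma$ acts on an invariant rational line by $\pm1$. ∎

**Lemma 3.** *Assume (D1), except possibly effectiveness. Let $L$ act by fibrewise affine maps on a smooth bundle of affine spaces over $X$, covering its action on $X$. Then there is an $L$-invariant smooth section. It can be chosen in any invariant, open, fibrewise convex subset that contains a smooth section.*

*Proof.* The group $\Omega$ acts properly and cocompactly. So there is $\chi\in C_c^\infty(X)$ with $\chi\geq0$ and $\sum_{\omega}\chi\circ\omega^{-1}=1$. Starting from a smooth section $s_0$, put
$$
s_1=\sum_{\omega\in\Omega}(\chi\circ\omega^{-1})\,(\omega\cdot s_0),\qquad s=\int_{R/(R\cap\Omega)}r\cdot s_1\,dr,
$$
where $dr$ is the Haar probability measure. The section $s_1$ is $\Omega$-invariant, so $s$ is well defined and $R$-invariant. Conjugation by $\Omega$ preserves $dr$, so $s$ is also $\Omega$-invariant. ∎

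## 3. From data to LCP manifolds

In any datum, $W\ne0$, because $\det A_\ell=\pm1$ and $\rho\not\equiv1$. Thus $d\ge2$. Also $L/R$ is infinite, so $\dim X\geq1$.

**Proof of Theorem A(a).** Formula (1) defines an action, since $\beta$ is a cocycle and $\ell e^{\phi(v)}\ell^{-1}=e^{\phi(A_\ell v)}$. By (D2) and (D5), the element $(z,\ell)$ is a similarity of $g_E+g_N$ of ratio $\rho(\ell)$.

Lemma 3 gives a smooth map $s:X\to E$ with $s(\ell x)=A_\ell s(x)+\beta(\ell)$. In particular $s$ is $R$-invariant. Define
$$
\Theta(v,w,x)=\big(v+s(x),\,w,\,e^{\phi(v)}x\big).\tag{2}
$$
This is a diffeomorphism, with inverse $(v,w,x)\mapsto(v-s(x),w,e^{-\phi(v-s(x))}x)$. Moreover,
$$
\begin{aligned}
\Theta(A_\ell v+z_E,\,A_\ell w+z_W,\,\ell x)
&=\big(A_\ell(v+s(x))+z_E+\beta(\ell),\ A_\ell w+z_W,\ e^{\phi(z_E)}\ell e^{\phi(v)}x\big)\\
&=(z,\ell)*\Theta(v,w,x).
\end{aligned}
$$
So $\Theta$ conjugates the standard action to the twisted action. The standard action of $V\rtimes L$ is proper and cocompact, and $\Gamma$ is a discrete cocompact subgroup acting freely. The two quotients are therefore diffeomorphic closed manifolds, of dimension $n\ge3$.

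The metric $g_E+g_N$ is reducible. Suppose it is flat. By Fried's theorem [Fr], the universal cover of a closed flat similarity manifold of dimension $n\geq3$ with non-isometric holonomy is $\mathbb R^n\setminus\{0\}$. That space has no complete non-zero parallel vector field, whereas $E$ provides one. So the metric is not flat. ∎

**Proof of Theorem A(b).** The $W$-invariant metrics on $W\times X$ are the positive sections of the bundle $\operatorname{Sym}^2(W\oplus TX)^*$ over $X$. Lemma 3, applied to the action $\ell\cdot g=\rho(\ell)^2\ell_*g$, gives a metric $g$ satisfying (D5). We modify it to make the datum full.

The action of $L$ on $X$ is not transitive. Otherwise $R$ would be transitive, so $L=RL_x$ with $L_x$ compact, and $L/R$ would be finite. Orbits are closed, so we can choose a non-zero bump function $\geq0$ supported off one orbit. Summing its $\Omega$-translates and averaging over $R/(R\cap\Omega)$ gives a non-constant $L$-invariant function $f$.

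View $f$ as a function on $W\times X$. Choose $y$ with $df_y\ne0$, and subtract a constant so that $f(y)=0$. The metrics $g_t=e^{-tf^2}g$ satisfy (D5). By the conformal change formula, their curvature tensors at $y$ are
$$\operatorname{Rm}(g_t)_y=\operatorname{Rm}(g)_y+t\,\mathcal Q.$$
Here $\mathcal Q$ is a non-zero multiple of $\sum_{i>1}(e^1\wedge e^i)^{\otimes2}$, in an orthonormal coframe with $e^1$ proportional to $df_y$.

Since $\dim(W\times X)\geq2$, the map $Z\mapsto\iota_Z\mathcal Q$ is injective. Hence $Z\mapsto\iota_Z\operatorname{Rm}(g_t)_y$ is injective for large $t$. For such $t$, the metric $g_N=g_t$ has no non-zero parallel vector field.

Now consider any full datum. The parallel vector fields of $g_E+g_N$ are exactly the constant fields of $E$, so $E$ is the flat factor. The twisted action of $V\times R$ is effective and proper, so it identifies $V\times R$ with a closed group of isometries. By (1), translation of the flat factor by $v$ is the element $\exp(v,-\phi(v))$.

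The lattice $\Delta'=\exp^{-1}(\Gamma\cap(V\times R))$ is commensurable with the one in the statement. It contains $\ker\exp$ and has discrete image modulo $\mathfrak s$. Thus $S=\exp\mathfrak s$ is closed. The group $\Gamma$ preserves $\mathfrak s$, so it normalizes $S$. The subgroup $\exp(\mathfrak s\cap\Delta')\subset\Gamma$ is cocompact in $S$. Together with the flat translations it generates a dense subgroup of $S$. Lemma 1 gives $G=S$. ∎

## 4. Every LCP manifold comes from a datum

**Proof of Theorem A(c).**

*Step 1: splitting $G$.* Let $\mathfrak r$ be the real span of $\Delta\cap\mathfrak h$. It is rational and $\Gamma$-invariant, and it contains $\ker\exp$. By Lemma 2 it has a $\Gamma$-invariant rational complement $V$ in $\mathfrak g$. Thus
$$G=V\times R,\qquad R=\exp\mathfrak r.$$

Put $W=V\cap\mathfrak h$, so that $\mathfrak g=F\oplus W\oplus\mathfrak r$. Projection along $\mathfrak r$ maps $F$ isomorphically onto a subspace $E\subset V$, and $V=E\oplus W$. There is an equivariant linear map $\phi:E\to\mathfrak r$ with
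$$F=\{v-\phi(v):v\in E\}.$$
The rational hull of $E$ is $V$, because that of $F$ is $\mathfrak g$.

Identify the Euclidean factor with $E$ by this projection, which defines $g_E$. Then
$$
(z,r)\in V\times R\ \text{ acts on }E\text{ by translation by }z_E,\text{ and on }N\text{ by }(z_W,e^{\phi(z_E)}r)\in W\times R=H.\tag{3}
$$
Put $A_\gamma=\operatorname{Ad}_\gamma|_V$. An element $\gamma\in\Gamma$ acts on $E$ by $v\mapsto A_\gamma v+b(\gamma)$, where $b:\Gamma\to E\subset V$ is a cocycle.

*Step 2: a rational cocycle.* This is the main step. We claim that there is a cocycle $c:\Gamma\to V_{\mathbb Q}$ whose restriction to $\Gamma_0$ is the projection $\operatorname{pr}_V:G\to V$.

Take the coordinates, in a rational basis of $V$, of the values of $b$ on a finite symmetric generating set of $\Gamma$. Let $t_1,\dots,t_n\in\mathbb R$ be a basis of their $\mathbb Q$-span. The matrices $A_\gamma$ are rational, so the cocycle identity gives
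$$b=\sum_i t_ib_i$$
for unique maps $b_i:\Gamma\to V_{\mathbb Q}$. By uniqueness, each $b_i$ is a cocycle.

The subgroup $\Gamma_0$ is normal and acts trivially on $V$. Hence $b_i|_{\Gamma_0}$ is a homomorphism, and $b_i(\gamma\delta\gamma^{-1})=A_\gamma b_i(\delta)$ for $\delta\in\Gamma_0$. So $b_i\circ\exp|_\Delta$ extends to an equivariant linear map $f_i:\mathfrak g_{\mathbb Q}\to V_{\mathbb Q}$.

By (3), $\sum t_if_i$ is the projection to $E$ along $\mathfrak h$. Since the $t_i$ are independent over $\mathbb Q$, the map
$$f=(f_1,\dots,f_n):\mathfrak g_{\mathbb Q}\to V_{\mathbb Q}^n$$
has kernel $\mathfrak g_{\mathbb Q}\cap\mathfrak h=\mathfrak r_{\mathbb Q}$. In particular $f$ is injective on $V_{\mathbb Q}$. The module $V_{\mathbb Q}^n$ is semisimple, so there is an equivariant map $u:V_{\mathbb Q}^n\to V_{\mathbb Q}$ with $u\circ f=\operatorname{pr}_V$. The cocycle $c=u\circ(b_1,\dots,b_n)$ proves the claim.

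By finite generation, $c(\Gamma)$ lies in the invariant lattice $\frac1m(V\cap\Delta)$ for some $m\geq1$. Identify this lattice with $\mathbb Z^d$.

*Step 3: splitting $G\Gamma$.* Extend $c$ to $G\Gamma$ by
$$c(g\gamma)=\operatorname{pr}_V(g)+c(\gamma).$$
This is well defined by Step 2. It is a smooth cocycle because $\operatorname{pr}_V$ is equivariant. So $L=c^{-1}(0)$ is a closed subgroup. As $c|_V$ is the identity,
$$G\Gamma=V\rtimes L.$$
The identity component of $L$ is $L\cap G=R$.

Let $\Omega$ be the projection of $\Gamma$ to $L$. It is discrete, since $\Gamma$ is discrete and $\Gamma\cap V$ is cocompact in $V$. We have $L=R\Omega$. The group $R\cap\Omega$ is the projection of $\Gamma_0$, so it is cocompact in $R$. Finally, $\Gamma\subset\mathbb Z^d\rtimes\Omega$ has finite index, because it surjects onto $\Omega$ and contains $m\mathbb Z^d$.

*Step 4: splitting $N$.* We also have $G\Gamma=(F\times W)\rtimes L$. The vector group $F\times W$ acts properly on $\tilde M$, and therefore freely. So
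$$X=\tilde M/(F\times W)=N/W$$
is a simply connected manifold. The action of $L$ on $X$ is proper and cocompact, because that of $G\Gamma$ on $\tilde M$ is.

The group $L$ normalizes $W$, so it acts by fibrewise affine maps on the principal $W$-bundle $N\to X$. Lemma 3 gives an invariant section. This section identifies $N$ with $W\times X$ in such a way that $\ell(w,x)=(A_\ell w,\ell x)$.

Since $R\subset H$ acts effectively on $N$, it acts effectively on $X$. The metric of $N$ satisfies (D5) and has no non-zero parallel vector field. On $E$, an element $\ell$ acts by $v\mapsto A_\ell v+\beta(\ell)$, where $\beta$ is a cocycle vanishing on $R$.

Together with (3), this shows that $V\rtimes L$ acts on $\tilde M$ by (1). By the conjugacy (2), the standard action of $\Gamma$ is free. ∎

**Proof of Corollary B.**

1. This follows from Theorem A, since $\phi=0$ and $\beta=0$ are always allowed.

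2. Put $\Lambda=\Gamma\cap\mathbb Z^d$ and $\Omega'=\Gamma\cap\Omega$. Then $\Lambda\rtimes\Omega'$ has finite index in $\Gamma$. Under the standard action $\Omega'$ preserves $\{0\}\times X$, so it acts freely on $X$. The required cover is the bundle $((V/\Lambda)\times X)/\Omega'\to X/\Omega'$.

3. For necessity, note that $\Omega\cong\Gamma/\Lambda$ is finitely presented. For sufficiency, take $L=\Omega$ and let $X$ be the universal cover of a closed 4-manifold with fundamental group $\Omega$.

4. Take the datum of Theorem A(c). Define $\Theta_t$ by (2), with $(ts,t\phi)$ in place of $(s,\phi)$. The metrics $\Theta_t^*(g_E+g_N)$ are LCP structures for the standard action, corresponding to $(t\phi,t\beta)$. At $t=0$ the characteristic group is $V$, by Theorem A(b).

5. Suppose $\gamma=(z,\omega)$ fixes $(w,x)\in N$. Then $e^{\phi(z_E)}\omega$ lies in the compact group $L_x$. So some positive power $\gamma^j=(z',r)$ lies in $\mathbb Z^d\times R$. It fixes $(w,x)$, so $z'_W=0$. But $E\cap\mathbb Z^d=0$, since this discrete group is preserved by a strict contraction. Thus $\gamma^j$ acts trivially on $E$. It follows that $\gamma$ acts on $E$ with finite order, so it fixes a point of $E$. Then $\gamma$ fixes a point of $\tilde M$, and $\gamma=1$. ∎

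**Raising the dimension.** In (D1)–(D4), replace $X$ by $X\times\mathbb R^j$. Multiply $L$, $\Omega$ and $\Gamma$ by $\mathbb Z^j$, acting only on the new factor by translations. By Theorem A(b), this raises the dimension by $j$ without changing $G$. In the simple case it multiplies the base by $T^j$.

## 5. The first conjecture

### Dimensions at most 5

Take the datum of Theorem A(c), and suppose that $\dim M\le5$ and $R\neq1$. By Lemma 2, $d\ge2$ and $\dim R\geq2$. Thus $\dim X\le3$.

An effective proper action of an abelian Lie group on a connected manifold is free on its principal orbits. The infinite discrete group $L/R$ acts properly on $X/R$, so $X/R$ is non-compact. It follows that $\dim X=3$ and $\dim R=2$.

By the slice theorem, $X/R$ is a line or a half-line, and its boundary points are the non-principal orbits. The endpoint of a half-line would be fixed by $L/R$, contradicting properness. So $X$ is a principal $R$-bundle over a line. Since $X$ is simply connected, so are $R$ and $G=V\times R$. If $R=1$, then $G=V$ is simply connected as well.

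### A gluing construction

**Lemma 4.** *Let $K=T^k$ act effectively on a closed simply connected manifold $Z$, and let $B\in GL_k(\mathbb Z)$. Let $O$ be a point or $K$, and let $D\subset\mathbb R^m$ be the open ball of radius 2, where $m\ge3$. Let $K$ act on $O\times D$ by translations on $O$ and orthogonally on $D$. Suppose there are open embeddings $\psi_0,\psi_1:O\times D\to Z$, with disjoint images, such that*
$$t\,\psi_0(y)=\psi_0(ty),\qquad t\,\psi_1(y)=\psi_1(B(t)y)\qquad(t\in K).$$
*Then there is a manifold $X$ satisfying (D1) for $L=K\rtimes_B\mathbb Z$ and $\Omega=\mathbb Z$, on which $\Omega$ acts freely. Moreover $\dim X=\dim Z$.*

*Proof.* Remove from $Z$ the two closed tubes of radius $1/2$. The result $Z^\circ$ is simply connected, since $m\geq3$. Form $X$ from $Z^\circ\times\mathbb Z$ by the identifications
$$(\psi_1(o,u),j)\sim(\psi_0(o,u/|u|^2),j+1),\qquad \tfrac12<|u|<2.$$
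This is a chain of simply connected open pieces with connected consecutive overlaps. By van Kampen's theorem, $X$ is simply connected.

Set $t\cdot(y,j)=(B^j(t)y,j)$ and $\sigma(y,j)=(y,j-1)$. These maps respect the identifications, and $\sigma t\sigma^{-1}=B(t)$. The shift $\sigma$ generates a free, proper, cocompact action, and $K$ is compact. ∎

### The counterexample

The construction is suggested by the torus actions on the universal covers of Inoue–Hirzebruch surfaces. The use of an irrational slope between two copies of one representation comes from the example in [F, §5.3].

Let $K=U(1)^2$ act on $Z=\mathbb{CP}^2$ by
$$(s,t)[z_0:z_1:z_2]=[z_0:sz_1:t^{-1}z_2].$$
Let $O$ be a point. On the ball $D\subset\mathbb C^2$, put
$$\psi_0(a,b)=[3:a:\bar b],\qquad \psi_1(a,b)=[\bar b:3:\bar a].$$
The images are disjoint, and
$$(s,t)\psi_0(a,b)=\psi_0(sa,tb),\qquad(s,t)\psi_1(a,b)=\psi_1(sta,sb).$$
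So Lemma 4 applies with
$$B=\begin{pmatrix}1&1\\1&0\end{pmatrix}.\tag{4}$$
The resulting 4-manifold $X$ is an infinite connected sum of copies of $\mathbb{CP}^2$.

Take $V=\mathbb R^2$, $A_\sigma=B$ and $\Gamma=\mathbb Z^2\rtimes_B\mathbb Z$. Let $E=\mathbb R(\lambda,1)$, where $\lambda=(1+\sqrt5)/2$, and let $W$ be the other eigenline. Put $\beta=0$ and
$$\phi_r(v)=rv\in\mathbb R^2=\operatorname{Lie}(K),\qquad r\in\mathbb R.$$
Theorem A and formula (2) give a smooth family $h_r$ of LCP structures, with flat factor $E$, on one closed 6-manifold.

Here $\mathfrak s$ is the rational hull of $\mathbb R(\lambda,1,-r\lambda,-r)$. Its dimension is the dimension of the $\mathbb Q$-span of these four coordinates:
$$\dim\mathfrak s=\dim_{\mathbb Q}\big(\mathbb Q(\sqrt5)+r\,\mathbb Q(\sqrt5)\big).\tag{5}$$

If $r\in\mathbb Q(\sqrt5)$, then $\mathfrak s$ has dimension 2 and projects isomorphically onto $V$, so $G\cong\mathbb R^2$. Otherwise $\dim\mathfrak s=4$ and $G=\mathbb R^2\times T^2$. Raising the dimension completes the proof of Theorem C(a). ∎

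The leaf closures of the flat foliation are the images of the $G$-orbits. For $r\notin\mathbb Q(\sqrt5)$ they have dimensions 2, 3 and 4. So they do not form a fibration on any finite cover, and the passage to the frame bundle in [FZ1] cannot simply be omitted.

## 6. The second conjecture

### Dimensions at most 7

Let $M$ be simple, of dimension at most 7, and take the datum of Theorem A(c). If $R=1$, then $C=X$, and the cover in Corollary B(2) has the required property.

If $R\ne1$, then $\dim G\ge4$ by Lemma 2, so $\dim C\le3$. Pass to a finite cover for which $\Gamma/\Gamma_0$ acts effectively on $C$, as in [F, §4.1]. Every closed orbifold of dimension at most 3 that is covered by a manifold is finitely covered by one; this follows from geometrization (see [BLP] and the introduction of [L]). So a finite-index subgroup of $\Gamma/\Gamma_0$ acts freely on $C$.

### The counterexample

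As in [L], we use a group without finite quotients. We need in addition a torsion-free extension with hyperbolic monodromy.

*The groups.* Let $Q$ be Higman's group [H]. It is finitely presented, infinite and torsion-free, and it has no non-trivial finite quotient. Fix $x\in Q\setminus\{1\}$.

The group $J=\langle a,b\mid a^2=b^3\rangle$ is torsion-free. The element $\zeta=a^2$ is central, $J/\langle\zeta\rangle=\mathbb Z/2*\mathbb Z/3$, and $\langle ab,\zeta\rangle\cong\mathbb Z^2$. With $B$ as in (4), define
$$
\Pi=J*_{\mathbb Z^2}(Q\times\langle\zeta\rangle),\qquad
\Omega=(\Pi\times\mathbb Z)*_{\mathbb Z^2}(\mathbb Z^2\rtimes_B\mathbb Z).
$$
The first amalgam identifies $ab$ with $x$, and $\zeta$ with $\zeta$. The second identifies $\langle\zeta\rangle\times\mathbb Z$ with the normal subgroup $\mathbb Z^2$.

Amalgams of torsion-free groups are torsion-free, so $\Omega$ is torsion-free. There is an exact sequence
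$$
1\to\mathbb Z^2\to\Omega\to\Sigma\to1,\qquad \Sigma=\Sigma_1*\mathbb Z,\qquad \Sigma_1=(\mathbb Z/2*\mathbb Z/3)*_{ab=x}Q.
$$
Conjugation on $\mathbb Z^2$ defines a surjection $A:\Omega\to\langle B\rangle$.

In a finite quotient of $\Sigma_1$ the group $Q$ dies. Then $ab=1$, and $a^2=b^3=1$ forces $a=b=1$. Hence **every finite-index subgroup of $\Sigma$ contains $\Sigma_1$.**

*The base.* Let $\mathbb Z/m$ act on $S^4\subset\mathbb C^2\oplus\mathbb R$ by scalar multiplication on $\mathbb C^2$. Form the connected sum, at regular points, of $S^4/(\mathbb Z/2)$, $S^4/(\mathbb Z/3)$, and a closed oriented 4-manifold with fundamental group $Q*\mathbb Z$. Perform surgery on an embedded loop in the regular part representing $abx^{-1}$.

By van Kampen's theorem, the resulting closed orbifold has fundamental group $\Sigma$. Its non-trivial local groups map isomorphically to conjugates of $\langle a\rangle$ and $\langle b\rangle$. Since the local groups inject, its universal cover $C$ is a manifold. The group $\Sigma$ acts effectively, properly and cocompactly on $C$. Some point has stabilizer $\langle a\rangle$, with $a$ acting as $-1$ on the tangent space.

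*The extension.* We use the Seifert construction of Conner and Raymond (see [LR]), in explicit form. Choose a map $\eta:\Omega\to\mathbb Z^2$ with $\eta(z\omega)=z+\eta(\omega)$ for $z\in\mathbb Z^2$. Choose $\chi\in C^\infty_c(C)$ with $\sum_{\sigma\in\Sigma}\chi(\sigma^{-1}y)=1$. Put
$$
f_\omega(y)=\sum_{\sigma\in\Sigma}\chi(\sigma^{-1}y)\big(\eta(\omega\tilde\sigma)-A_\omega \eta(\tilde\sigma)\big),
$$
where $\tilde\sigma\in\Omega$ is a lift of $\sigma$. The summands do not depend on the lifts. We have $f_z\equiv z$ for $z\in\mathbb Z^2$, and reindexing the sum gives
$$f_{\omega\omega'}(y)=A_\omega f_{\omega'}(y)+f_\omega(\omega'y).$$
So $\omega(u,y)=(A_\omega u+f_\omega(y),\omega y)$ defines an action of $\Omega$ on $X=\mathbb R^2\times C$. It is proper and cocompact, because the induced action of $\Sigma$ on $T^2\times C$ is. It is free, because $\Omega$ is torsion-free.

Let $R=\mathbb R^2$ act on $X$ by translations, and put $L=R\Omega$, with $R$ as an open subgroup. Then $R\cap\Omega=\mathbb Z^2$, and (D1) holds.

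*The LCP structure.* Take $V=\mathbb R^2=E\oplus W$ as in Section 5, with the representation $A$. Put $\Gamma=\mathbb Z^2\rtimes_A\Omega$, $\beta=0$ and $\phi(v)=\sqrt2\,v$. By Theorem A and (5), we obtain an LCP manifold of dimension 8 with
$$G=V\times R\cong\mathbb R^4,\qquad \tilde M/G=C,\qquad \Gamma/\Gamma_0=\Sigma.$$

This manifold is simple. The base of any finite cover is $C/\Sigma'$, where $\Sigma'$ has finite index in $\Sigma$ and hence contains $a$. So this base has a point modelled on $\mathbb R^4/\{\pm1\}$, the cone on $\mathbb{RP}^3$. The local homology at that point has torsion, so the base is not a topological manifold.

After raising the dimension, the same argument applies with the local model $(\mathbb R^4/\{\pm1\})\times\mathbb R^j$. This proves Theorem C(b). ∎

## 7. Proof of Theorem D

**Necessity.** Let $\mathfrak k\subset\mathfrak h$ be the span of $\ker\exp$. It is rational and invariant, of dimension $k$. Choose a non-isometric $\gamma\in\Gamma$. Let $P_1,\dots,P_s$ be the distinct monic irreducible factors over $\mathbb Q$ of the characteristic polynomial of $\operatorname{Ad}_\gamma$.

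By Lemma 2 applied to $\ker P_i(\operatorname{Ad}_\gamma)$, some root $\mu_i$ of $P_i$ is an eigenvalue on $F$. So $|\mu_i|$ is the ratio of $\gamma$. Each $\mu_i$ is a unit, since $\operatorname{Ad}_\gamma$ is an automorphism of $\Delta$.

Let $a_i$ and $b_i$ be the multiplicities of $P_i$ in the characteristic polynomials on $\mathfrak g/\mathfrak k$ and on $\mathfrak k$. Since $F$ embeds in $\mathfrak g/\mathfrak k$, we have $a_i\ge1$. Counting dimensions gives the two formulas. Each degree is at least 2, so $k\neq1$.

**Sufficiency.** Let $V_i=\mathbb R^{\deg\mu_i}$ carry the companion matrix of the minimal polynomial of $\mu_i$. Let $E_i\subset V_i$ be the real line or plane belonging to the eigenvalues $\mu_i,\bar\mu_i$. It has an invariant complement, and the matrix acts on it as a similarity of ratio $|\mu_i|$ for a suitable scalar product. By irreducibility, its rational hull is $V_i$. Put
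$$V=\bigoplus V_i^{a_i},\qquad E=\bigoplus E_i^{a_i},\qquad \mathfrak r=\bigoplus V_i^{b_i}.$$
Let $A_1\in GL_p(\mathbb Z)$ and $B\in GL_k(\mathbb Z)$ be the block matrices on $V$ and $\mathfrak r$.

If $k=0$, take $L=\Omega=\mathbb Z$ acting on $X=\mathbb R$. Otherwise $k\ge2$, and $K=T^k$ acts freely on $Z=(S^3)^k$ by the Hopf actions. Choose two disjoint equivariant tubes $\psi_0,\psi:K\times D\to Z$, where $D\subset\mathbb R^{2k}$. Put $\psi_1(o,u)=\psi(B^{-1}o,u)$. Lemma 4 provides (D1) with $R=K$.

Take $\Gamma=\mathbb Z^p\rtimes_{A_1}\mathbb Z$ and $\beta=0$. Fix a real transcendental number $\tau$. Define $\phi$ on the first copy of each $E_i$ by
$$v\mapsto(\tau v,\tau^2v,\dots,\tau^{b_i}v)\in V_i^{b_i},$$
and let $\phi$ vanish on the other copies.

Suppose a rational linear form on $V\oplus\mathfrak r$ vanishes on the graph of $-\phi$. Each $E_i$ has a basis with algebraic coordinates. Evaluating on these bases and comparing powers of $\tau$ shows that the form vanishes on every copy of $E_i$ in $V\oplus\mathfrak r$. Being rational, it is then zero. So $\mathfrak s=V\oplus\mathfrak r$, and Theorem A(b) gives $G=\mathbb R^p\times T^k$.

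**The range $2\le p\le30$.** We use that $t^e-t-1$ is irreducible for $e\ge2$ [S], with Galois group $S_e$ [O]. If $e=\gcd(p,k)>1$, the real root greater than 1 of this polynomial satisfies the criterion with $s=1$.

For the converse, we claim that two units $\mu,\nu$ with $|\mu|=|\nu|\ne1$ cannot have coprime degrees. Take a Galois number field in $\mathbb C$ containing both. Give its unit group, tensored with $\mathbb R$, a Galois-invariant scalar product.

If the degrees are coprime, the Galois group acts transitively on pairs consisting of a conjugate of $\mu$ and a conjugate of $\nu$. So all these pairs have the same scalar product. This value is zero, because the product of the conjugates of $\mu$ is $\pm1$. Hence $\mu\bar\mu=\nu\bar\nu$ is orthogonal to itself. It is therefore a root of unity, contradicting $|\mu|\ne1$.

Now suppose the criterion holds with $\gcd(p,k)=1$. Then the degrees have no common factor, although any two of them do. So none is a prime power, at least three distinct degrees occur, and one is odd. Hence $p\ge6+10+15=31$.

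**Large $p$ and $k$.** It suffices to find units of equal modulus $\ne1$ whose degrees have greatest common divisor 1. Every large integer is then a combination of these degrees with positive integer coefficients.

The polynomial $t^{15}-t-1$ has one real root $\xi_0$ and seven pairs of non-real roots $\xi_i,\bar\xi_i$. All are units. From $|\xi_1|^{15}=|\xi_1+1|<|\xi_1|+1$ we get $|\xi_1|<\xi_0$. The units
$$
\frac{\xi_0^2}{\xi_1\bar\xi_1}\qquad\text{and}\qquad
\left(\frac{\xi_0}{\bar\xi_1}\prod_{i=2}^{j}\frac{\xi_i}{\bar\xi_i}\right)^{2},\quad j=1,3,5,7,
$$
all have modulus $\xi_0^2/|\xi_1|^2>1$.

Each is fixed by the permutations in $S_{15}$ that preserve its exponents. So the degree of the first divides
$$15\binom{14}2=3\cdot5\cdot7\cdot13.$$
The other degrees divide $15!/(j!^2(15-2j)!)$, that is,
$$210,\qquad100100,\qquad756756,\qquad51480.$$
These numbers are prime to $13$, $3$, $5$ and $7$ respectively. Hence the five degrees have greatest common divisor 1. ∎
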